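\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}
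\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Complexity Dichotomy for Market Clearing\\ under Platform Fees and Taxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a frictionless market for indivisible goods, prices that clear the convexified demand can be computed by linear programming for arbitrary valuations. We determine which valuations keep this problem tractable when fees and taxes differ across agents and goods. Call a valuation on sets of goods \emph{pairwise} if, whenever exactly two bundles are demanded, they differ in at most two goods. This class allows complementarities on nonbipartite graphs. For pairwise valuations, exact clearing prices are computable in polynomial time, and they support a competitive equilibrium whenever one exists. For every other valuation, the problem is PPAD-complete on markets built from its copies and single-good bidders. Hardness holds with a single, arbitrarily small tax rate, even when a competitive equilibrium is guaranteed to exist. We also prove that every ascending procedure needs $n^{\Omega(\log n)}$ rounds for $n$ unit-demand bidders with linear taxes, and exponentially many rounds in multi-unit markets. This gives a negative answer to the question of Oki and Sato (2026) on polynomial iteration bounds.
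\end{abstract}

\section{Introduction}

Fees, taxes, and subsidies make an agent's payment differ from the posted price, by a rule that depends on both the agent and the good. Without such \emph{frictions}, complementarities are no obstacle to computing prices. The dual of the fractional welfare problem can be solved with polynomially many demand queries, and its solutions are equilibrium prices whenever a competitive equilibrium exists \citep{BM1997,NS2006}. They are always equilibrium prices of the large market in which each agent is replaced by a continuum of clones \citep{AWW2013}. We call the equilibrium prices of this large market \emph{clearing prices}. Under frictions, equilibria need not maximize welfare, and the linear program is no longer available.

\citet{OS2026} show that some complementarities can still be handled. Their ascending procedure accommodates piecewise-linear frictions in fully substitutable trading networks, and in markets whose goods form two groups with complementarities only across the groups. They prove finite termination and leave polynomial iteration bounds open.

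Many complementarities have no such two-group structure. Consider a staffing platform on which firms hire teams of workers and pay different commissions. Even for teams of two, the graph of compatible workers may contain odd cycles, and larger teams depart further from substitutability. Which complementarities allow efficient price discovery under frictions? When it is possible, can an ascending procedure achieve it? We answer both questions. In particular, teams of two are tractable and teams of three are PPAD-hard.

\subsection{Our Main Results}
A valuation on sets of goods is \emph{pairwise} if any two bundles that together form a demand set differ in at most two goods. A \emph{copy} of a valuation is obtained by renaming goods, scaling, and adding an additive function.

\begin{enumerate}
\item \textbf{A dichotomy for all valuations on sets of goods.}
Fix any class of valuations, and consider markets formed by copies of its members and single-good bidders. If every member is pairwise, exact clearing prices can be computed in polynomial time. Otherwise, the problem is PPAD-complete (Theorem~\ref{thm:main}). Hardness holds for every fixed tax rate $\tau>0$, with each purchase either taxed at this rate or exempt, and in markets that are guaranteed to have a competitive equilibrium.

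\item \textbf{An all-or-nothing property.}
For pairwise valuations, either every clearing price vector supports a competitive equilibrium or none does (Theorem~\ref{thm:all}). Our algorithm therefore finds equilibrium prices whenever they exist, although no welfare characterization is available.

\item \textbf{Lower bounds for all ascending procedures.}
With arbitrarily small linear taxes, every ascending procedure needs $n^{\Omega(\log n)}$ rounds for $n$ unit-demand bidders. It needs $2^{\Omega(m)}$ rounds in multi-unit substitutes markets with $m$ goods (Theorem~\ref{thm:ascending}). These bounds are unconditional. They apply to the procedure of \citet{OS2026} and to any other rule for choosing directions and step sizes from observed demand.
\end{enumerate}

\paragraph{Our Techniques.}
Frictions change the size of a price movement but preserve its sign. Pairwise valuations satisfy a law of demand that involves only signs, and this law can therefore be summed over agents with different frictions. It guides a noisy binary search on each price. Its equality case gives the all-or-nothing property and lets us fix prices exactly, one at a time.

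For hardness, we turn a single demand change involving three or more goods into a \emph{probe}. A probe is exposed to the price of a good through two channels whose demands cancel. Without taxes, the two exposures would cancel as well. Taxing one channel lets the probe react to the price without affecting the demand for that good, which suffices to simulate circuits. For ascending procedures, a few bidders with private values force prices onto a prescribed curve, along which the market solves a parametric transportation problem.

\subsection{Other Related Work}
Existence and lattice structure under frictions are studied by \citet{FJJT2019} and \citet{S2022}. Price adjustment for unit-demand bidders goes back to \citet{DGS1986}, and was extended to nonquasilinear utilities by \citet{A1992} and \citet{DHW2015}. The latter report a polynomial running time for a mechanism that takes utility functions as input. Theorem~\ref{thm:ascending} excludes a bound polynomial in both bidders and goods for any procedure that is ascending in our sense. Its proof uses the parametric lower bounds of \citet{C1983}, \citet{MS2001}, and \citet{Z1973}.

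Pairwise valuations form a demand type in the sense of \citet{BK2019}. Up to sign, they are the finite-valued valuated $\Delta$-matroids of \citet{CCLV2025}. The closest precursor of Theorem~\ref{thm:all} is due to \citet{AT2014}. For roommate markets with nontransferable utility, they show that the equilibrium set consists either of the stable or of the semistable allocations, and they give a finite market procedure.

Our law of demand is a form of monotonicity in the $\ell_1$ norm. Fixed points of $\ell_1$-contractions can be approximated with polynomially many queries \citep{HLSW2025}, and recently in polynomial time by exponential weights on each coordinate \citep{L1}. Our search belongs to the same family, and its update is the probabilistic bisection of \citet{H1963}. We do not claim this weighting technique as new, but we give a self-contained analysis for discontinuous demand.

\citet{CPY2017} derive PPAD-hardness from any non-monotone exchange market with divisible goods, and \citet{LQT2024} prove it for housing markets with general income effects. Our reduction is similar in spirit to the former and, like it, uses auxiliary agents to confine prices. In our markets, utility is quasilinear in payments and the tax is the only source of hardness.

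\section{Preliminaries}
This section introduces pairwise valuations and two integrality properties of polytopes.

Let $\chi_j$ be the $j$th unit vector. For a vector $x$ and an index set $S$, write $x|_S$ for the restriction and $x(S)$ for the sum of its entries. Restrictions of sets of vectors are taken elementwise. For $\rho\ge0$, let $\sgn_\rho(a)$ be the sign of $a$ if $|a|>\rho$, and zero otherwise. We apply it componentwise and write $\sgn=\sgn_0$.

A vector is \emph{short} if its entries lie in $\{0,\pm1\}$ and one or two of them are nonzero. Since $\sgn_\rho$ is odd and nondecreasing, every short vector $d$ satisfies
\begin{equation}\label{eq:short}
\ip{c,d}\le0\quad\Longrightarrow\quad\ip{\sgn_\rho(c),d}\le0.
\end{equation}

\subsection{Pairwise Valuations}
A \emph{valuation} on a finite set $G$ is a function $v\colon\{0,1\}^G\to\R$. Its demand set at $w\in\R^G$ is $D(v,w)=\argmax_x\{v(x)-\ip{w,x}\}$. By finiteness, $D(v,w')\subseteq D(v,w)$ for all $w'$ near $w$. Moreover, for each $u\in\R^G$ and all sufficiently small $\eta>0$,
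\begin{equation}\label{eq:perturb}
D(v,w+\eta u)=\argmin_{x\in D(v,w)}\ip{u,x}.
\end{equation}
Thus, the vertex set of every face of $\conv D(v,w)$ is a demand set at nearby prices. In particular, each demanded bundle is uniquely demanded at nearby prices.

\begin{definition}
A valuation $v$ is \emph{pairwise} if $x'-x$ is short whenever $D(v,w)=\{x,x'\}$ with $x\ne x'$. Equivalently, every edge of every polytope $\conv D(v,w)$ is parallel to a short vector.
\end{definition}

\begin{example}
Gross-substitutes valuations are pairwise, since their edge directions are $\chi_j$ and $\chi_j-\chi_k$ \citep{BK2019}. Replacing $x_j$ by $1-x_j$ preserves the property. The class therefore contains the finite-valued, unit-capacity cases of full substitutes and of the substitutes and complements of \citet{SY2009}.

For a further example, take any edge-weighted graph on $G$, and let $v(X)$ be the maximum weight of a matching inside $X$. Suppose that $X$ and $X'$ are demanded, and superimpose their optimal matchings. Each component contains at most two elements of $X\triangle X'$. Exchanging the two solutions on one component does not decrease their total utility, so both resulting bundles are demanded. If $|X\triangle X'|\ge3$, this produces a third demanded bundle. Hence, $v$ is pairwise.

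The valuations $x_1x_2x_3$ and $\max\{x_1,x_2x_3\}$ are not pairwise. The second describes a buyer who wants either a laptop or a desktop with a monitor.
\end{example}

\subsection{Short Edges and M-convex Sets}
\begin{lemma}\label{lem:round}
Let $Q\subseteq\R^G$ be a polytope with integral vertices whose edges are parallel to short vectors. Let $k\in J\subseteq G$ and $y\in\Z^J$. If $y+\frac12\chi_k\in Q|_J$, then $y\in Q|_J$.
\end{lemma}

\begin{proof}
For $c\in\R^J$, extended by zeros, put $h(c)=\max_{x\in Q}\ip{c,x}$. Each $\sigma\in\{0,\pm1\}^J$ satisfies $\ip{\sigma,y}\le h(\sigma)+\frac12$, and hence $\ip{\sigma,y}\le h(\sigma)$ by integrality. Given $c\in\R^J$, let $x$ be a vertex maximizing $c$. Applying \eqref{eq:short} to the edges at $x$ shows that $x$ maximizes every $\sgn_\rho(c)$. Therefore,
\[
\ip{c,y}=\int_0^\infty\ip{\sgn_\rho(c),y}\,d\rho\le\int_0^\infty\ip{\sgn_\rho(c),x}\,d\rho=h(c).
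\]
Since $c$ was arbitrary, $y\in Q|_J$.
\end{proof}

We use M-convexity only through the following standard facts.

\begin{fact}[\citealp{GGMS1987}; {\citealp[Chapter~4]{M2003}}]\label{fact:M}
Let $F$ be an integer translate of a nonempty set of $0$--$1$ vectors. If each edge of $\conv F$ is parallel to some $\chi_j-\chi_k$, then $F$ is M-convex. A Minkowski sum of M-convex sets contains every integer point of its convex hull.
\end{fact}

\section{Our Model and Demand Structures}\label{sec:model}
We now state the dichotomy and the demand properties behind its positive part. The lemmas of this section are proved in Appendix~\ref{app:model}.

\subsection{Our Model}
There are goods $M=\{1,\dots,m\}$ and agents $N=\{1,\dots,n\}$. Agent $i$ has a rational valuation $v_i$ on a set $M_i\subseteq M$, and its bundles are extended by zeros to $M$. Let $n_j$ be the number of agents with $j\in M_i$. Good $j$ has an integer supply $s_j$ with $0<s_j<n_j$.

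As in \citet{OS2026}, agent $i$ pays $q_{ij}(p_j)$ for good $j$ at the posted price $p_j$. Each \emph{transfer function} $q_{ij}\colon\R\to\R$ is continuous, strictly increasing, and piecewise linear, with $q_{ij}(0)=0$. It is given by a finite list of rational pieces. Writing $q_i(p)=(q_{ij}(p_j))_{j\in M_i}$, define
\[
D_i(p)=D(v_i,q_i(p)),\qquad P(p)=\sum_{i\in N}\conv D_i(p).
\]

\begin{definition}
A vector $p\in\R^M$ is a \emph{clearing price vector} if $s\in P(p)$. It is an \emph{equilibrium price vector} if $s=\sum_i x_i$ for some $x_i\in D_i(p)$. In that case, $p$ and these bundles form a \emph{competitive equilibrium}.
\end{definition}

Thus, $p$ is clearing when the agents can randomize over demanded bundles so that expected demand equals supply. If valuations are monotone, clearing prices are nonnegative, since all $n_j$ agents would buy a good with a negative price.

Choose integers $V\ge1$ and $\kappa\ge2$ such that all values lie in $\frac1V\Z\cap[-V,V]$ and all transfer slopes lie in $[1/\kappa,\kappa]$. Put $H=2\kappa V+1$. No agent buys $j$ if $p_j\ge H$, and all $n_j$ agents buy it if $p_j\le-H$. The following lemma shows in particular that clearing prices exist.

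\begin{lemma}\label{lem:exist}
Let $J\subseteq M$, fix the prices outside $J$, and let $b\in\R^J$ satisfy $0<b_j<n_j$. The prices on $J$ can be chosen in $(-H,H)$ so that $b\in P(p)|_J$. When valuations are given by tables, finding a clearing price vector is in PPAD.
\end{lemma}

A \emph{copy} of $v$ is a valuation $x\mapsto Cv(x)+\ip{a,x}$ on renamed goods, with rational $C>0$ and $a$. For a class $\cV$ of rational valuations, a \emph{$\cV$-market} is a market in which each valuation is a copy of a member of $\cV$ or a valuation on a single good.

\begin{theorem}\label{thm:main}
Let $\cV$ be any class of rational valuations. Consider the problem of finding a clearing price vector of a $\cV$-market whose valuations are given by tables.
\begin{enumerate}
\item[(i)] If every member of $\cV$ is pairwise, the problem is solvable in polynomial time. The output is an equilibrium price vector whenever the market has a competitive equilibrium.
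\item[(ii)] Otherwise, the problem is PPAD-complete. For every fixed rational $\tau>0$, it is PPAD-hard on markets in which valuations are monotone, each transfer function is $p\mapsto p$ or $p\mapsto(1+\tau)p$, and every clearing price vector is an equilibrium price vector.
\end{enumerate}
\end{theorem}

Single-good valuations and copies of pairwise valuations are pairwise. Part~(i) thus follows from Theorems~\ref{thm:all} and~\ref{thm:algorithm}. We prove the hardness in part~(ii) in Section~\ref{sec:hard}.

\subsection{Demand Structures and Equilibrium Prices}
The usual law of demand states that $\ip{w'-w,x'-x}\le0$. Under frictions, $w'-w$ differs across agents, so these inequalities say nothing directly about aggregate demand. Pairwise valuations satisfy an ordinal version.

\begin{lemma}\label{lem:law}
Let $v$ be pairwise, $x\in D(v,w)$, and $x'\in D(v,w')$. For every $\rho\ge0$,
\[
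\ip{\sgn_\rho(w'-w),\,x'-x}\le0.
\]
\end{lemma}

For $\rho=0$, this inequality can be summed over agents. When the sum is tight, demands at the two price vectors can be combined.

\begin{lemma}\label{lem:market}
Suppose that all valuations are pairwise. Let $y\in P(p)$, $y'\in P(p')$, and $\sigma=\sgn(p'-p)$. Let $S$ be the support of $\sigma$ and $Z=M\setminus S$. Then, $\ip{\sigma,y'-y}\le0$. If equality holds, the vector $y''=(y'|_S,\,y|_Z)$ has the following properties:
\begin{enumerate}
\item[(a)] $y''\in P(p')$.
\item[(b)] If $y\in\sum_iD_i(p)$ and $y'$ is integral, then $y''\in\sum_iD_i(p')$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:all}
If a market with pairwise valuations has a competitive equilibrium, then every clearing price vector is an equilibrium price vector.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:market}(b) to an equilibrium price vector $p$ and a clearing price vector $p'$, with $y=y'=s$.
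\end{proof}

\section{Our Mechanism}\label{sec:mechanism}
In this section, all valuations are pairwise. We access them only through a \emph{demand oracle}, which returns some bundle in $D_i(p)$ for given $i$ and $p$.

\subsection{Overview}
The clearing price vectors form a nonempty compact set. Let $p^\circ$ be its lexicographically smallest element.

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg} computes $p^\circ$ deterministically. Its running time and number of demand queries are polynomial in $n$, $m$, $\log V$, and the encoding length of the transfer functions.
\end{theorem}

We first bound the size of the output. For each $q_{ij}$, fix a linear piece containing $p^\circ_j$. Consider the vectors $p$ in these pieces that satisfy $D_i(p)\supseteq D_i(p^\circ)$ for all $i$. They are clearing, and they form a polytope each of whose defining inequalities has polynomial encoding length. Its lexicographic minimum $p^\circ$ is a vertex. Cramer's rule gives a polynomially bounded integer $L$, computable in advance, such that every $p^\circ_j$ has denominator at most $2^L$. Set
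\[
\varepsilon=2^{-2L-2},\quad \eta=\frac1{16mn^2},\quad R=\lceil64m^2n\ln\kappa\rceil,\quad T=\Bigl\lceil256m^2n^2\Bigl(R+\ln\frac{4H}{\varepsilon}\Bigr)\Bigr\rceil.
\]

Phase $k$ determines $p^\circ_k$. Each remaining good keeps a weight function on $I=[-2H,2H]$, posts its median as the price, and moves weight in the direction of its own excess demand. We add half a unit to the supply of good $k$. Since demands are integral, this gives the law of demand a margin of $\frac12$ whenever the $k$th price is far from its target.

\begin{algorithm}[t]
\caption{\textsc{Price Adjustment by Weighted Medians}}\label{alg}
\begin{algorithmic}[1]
\FOR{$k=1,\dots,m$}
\STATE Set $J\leftarrow\{k,\dots,m\}$, $b\leftarrow(s+\frac12\chi_k)|_J$, and $f_j\equiv1$ on $I$ for $j\in J$.
\FOR{$t=1,\dots,T$}
\STATE For $j\in J$, let $p^t_j$ split $\int_If_j$ into equal halves. For $j<k$, set $p^t_j\leftarrow p_j$.
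\STATE Query $x_i\in D_i(p^t)$ for all $i$, and set $z^t\leftarrow(\sum_ix_i)|_J-b$.
\STATE For $j\in J$, set $f_j(u)\leftarrow f_j(u)\bigl(1+\eta z^t_j\sgn(u-p^t_j)\bigr)$ on $I$.
\ENDFOR
\STATE Let $p_k$ be the rational with denominator at most $2^L$ nearest to a median of $p^1_k,\dots,p^T_k$.
\ENDFOR
\STATE \textbf{return} $p$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:algorithm}}
Fix a phase $k$, and assume inductively that $p_j=p^\circ_j$ for $j<k$. We first show that the extra half unit selects the correct price.

\begin{lemma}\label{lem:target}
There is $p^*\in(-H,H)^M$ with $b\in P(p^*)|_J$ and $p^*_j=p^\circ_j$ for all $j\le k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:exist} gives $p^*$ with all these properties except possibly $p^*_k=p^\circ_k$. The vector $\sigma=\sgn(p^*-p^\circ)$ is supported in $J$. Lemma~\ref{lem:market} gives $\frac12\sigma_k=\ip{\sigma|_J,b-s|_J}\le0$, so $p^*_k\le p^\circ_k$.

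Every edge of a Minkowski sum is parallel to an edge of a summand. Lemma~\ref{lem:round} therefore gives $y'\in P(p^*)$ with $y'|_J=s|_J$. Applying Lemma~\ref{lem:market}(a) to $s\in P(p^\circ)$ and $y'$ yields $s\in P(p^*)$. Thus, $p^*$ is clearing, and lexicographic minimality gives $p^*_k\ge p^\circ_k$.
\end{proof}

\begin{lemma}\label{lem:close}
At most $3T/8$ steps of phase $k$ satisfy $|p^t_k-p^\circ_k|>\varepsilon$.
\end{lemma}

\begin{proof}
Call these steps \emph{far}, and let $\varphi T$ be their number. For the analysis only, let $\rho=\varepsilon e^{-U}$ with $U$ uniform on $[0,R]$. Put
\[
\sigma^t=\sgn_\rho(p^*-p^t),\qquad X_t=\ip{\sigma^t|_J,z^t}.
\]
The vector $\sigma^t$ vanishes outside $J$. Since $|z^t_j|\le n$, we always have $X_t\ge-mn$.

Call $\rho$ \emph{good} for $t$ if no $|p^*_j-p^t_j|$ lies in $(\rho,\kappa^2\rho]$. This fails with probability at most $2m\ln\kappa/R\le1/(32mn)$. For good $\rho$, the slope bounds give
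\[
\sgn_{\kappa\rho}\bigl(q_i(p^*)-q_i(p^t)\bigr)=\sigma^t|_{M_i}\qquad(i\in N).
\]
Summing Lemma~\ref{lem:law} over agents and using $b\in P(p^*)|_J$ shows that $X_t\ge0$. If $t$ is also far, then $\sigma^t_k\ne0$. In that case, $X_t\in\frac12+\Z$, so $X_t\ge\frac12$. Consequently,
\begin{equation}\label{eq:gain}
\sum_{t=1}^T\E X_t\ge T\Bigl(\frac\varphi2-\frac{mn+1/2}{32mn}\Bigr)\ge T\Bigl(\frac\varphi2-\frac1{16}\Bigr).
\end{equation}

Let $f_j$ denote the final weight functions, and define
\[
\Phi=\frac12\sum_{j\in J}\bigl(\ln f_j(p^*_j+\rho)+\ln f_j(p^*_j-\rho)\bigr).
\]
We have $\ln(1+a)\ge a-a^2$ for $|a|\le\frac12$. Also, $\sgn(a+\rho)+\sgn(a-\rho)=2\sgn_\rho(a)$ unless $|a|=\rho$. Hence, almost surely,
\begin{equation}\label{eq:lower}
\Phi\ge\eta\sum_tX_t-\eta^2mn^2T=\eta\sum_tX_t-\frac{\eta T}{16}.
\end{equation}
Each update is made at a median, so it preserves $\int_If_j=4H$. The density of $\rho$ is at most $e^R/\varepsilon$, and thus $\E f_j(p^*_j\pm\rho)\le4He^R/\varepsilon$. Jensen's inequality gives
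\[
\E\Phi\le m\Bigl(R+\ln\frac{4H}\varepsilon\Bigr)\le\frac{\eta T}{16}.
\]
Together with \eqref{eq:gain} and \eqref{eq:lower}, this yields $\varphi/2\le3/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By Lemma~\ref{lem:close}, a median of $p^1_k,\dots,p^T_k$ is within $\varepsilon$ of $p^\circ_k$. Distinct rationals with denominators at most $2^L$ differ by at least $4\varepsilon$. The rounding step therefore returns $p^\circ_k$, and it can be carried out by continued fractions.

There are $mT$ rounds of queries, so it remains to bound the sizes of the numbers. Put $Q=32mn^2$. After $t$ steps, $f_j$ is a step function with at most $t+1$ pieces. Its values have the form $a/Q^t$ for integers $1\le a\le(2Q)^t$. If its breakpoints have a common denominator $D$, the next median is a multiple of $1/(Da)$ for one such $a$. All breakpoints therefore have $O(T^2\log Q+\log H)$ bits.
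\end{proof}

\subsection{Computing Equilibrium Allocations}
By Theorem~\ref{thm:all}, a competitive equilibrium exists exactly when one can choose bundles from the sets $D_i(p^\circ)$ that sum to $s$. This question no longer involves frictions. The following case includes partnership markets on arbitrary graphs.

\begin{corollary}
If $|M_i|\le2$ for every $i$, one can decide in polynomial time whether a competitive equilibrium exists, and compute one if it does.
\end{corollary}

\begin{proof}
All valuations are pairwise, so we can compute $p^\circ$. Join each agent to its goods, and prescribe degree $s_j$ at good $j$. After complementing some coordinates, a nonempty subset of $\{0,1\}^2$ is a product set, or is defined by $x_1+x_2=1$ or by $x_1+x_2\le1$. Implement complementation by subdividing an edge with a node of prescribed degree one. Implement a product set by splitting the agent into two nodes. We then need a subgraph whose degrees lie in given intervals, which is a matching problem \citep{Sch2003}.
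\end{proof}

\section{Hardness beyond Pairwise Valuations}\label{sec:hard}
This section proves the hardness in Theorem~\ref{thm:main}(ii). Fix a rational $\tau>0$ and a valuation $v\in\cV$ on $\{1,\dots,g\}$ that is not pairwise.

We reduce from \textsc{Pure-Circuit}. An instance consists of nodes and gates, and each node is an output of exactly one gate. The task is to assign a value in $\{0,1,\bot\}$ to each node, subject to the following conditions.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. Some output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{theorem}[\citealp{DFHM2024}]
\textsc{Pure-Circuit} is PPAD-complete.
\end{theorem}

Choose an even $\ell$ with $\Gamma=(1+\tau)^\ell-1\ge2$. We associate a variable $\pi_o\in[0,1]$ and two affine functions $F^1_o,F^2_o$ with each node $o$. For the output of a NOR gate with inputs $a$ and $b$, the functions are $1-\Gamma\pi_a$ and $1-\Gamma\pi_b$. For a PURIFY gate with input $a$, both functions are $\Gamma\pi_a$ at the first output and $1-\Gamma(1-\pi_a)$ at the second. It suffices to solve
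\begin{equation}\label{eq:circuit}
\pi_o=\max\bigl\{0,\ \min\{1,F^1_o(\pi),F^2_o(\pi)\}\bigr\}\qquad\text{for every node }o.
\end{equation}
Indeed, read values in $(0,1)$ as $\bot$. The conditions for inputs in $\{0,1\}$ are immediate. The first output of PURIFY is $1$ if $\pi_a\ge\frac12$, and the second is $0$ if $\pi_a\le\frac12$.

\subsection{Guards and Switches}
We write prices as $p_j=\bar p+\pi_j$ for a large constant $\bar p$. Each good $j$ is assigned an interval $[\lo_j,\hi_j]$ and an integer \emph{target} $t_j\ge0$. The agents are copies of $v$, called \emph{switches}, and single-good bidders, called \emph{guards}.

\paragraph{Guards.}
Suppose that $k_j$ switches are interested in good $j$. Put $K_j=k_j+t_j+1$ and $s_j=K_j+t_j$. Add $K_j$ untaxed guards with value $\bar p+\lo_j$ for this good, and another $K_j$ with value $\bar p+\hi_j$.

Given lotteries over demanded bundles for the switches, let $e_j$ be the expected number of switches buying $j$, minus $t_j$. The market for $j$ clears if the guards buy $K_j-e_j$ units, a number strictly between $0$ and $2K_j$. They can do so exactly when
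\begin{equation}\label{eq:guard}
\pi_j\in[\lo_j,\hi_j],\qquad e_j>0\Rightarrow\pi_j=\hi_j,\qquad e_j<0\Rightarrow\pi_j=\lo_j.
\end{equation}
If $e_j$ is an integer, they can do so without randomizing. A \emph{dummy good} has interval $[0,0]$ and target $0$. For it, \eqref{eq:guard} says only that $\pi_j=0$.

\paragraph{Switches.}
There is a rational $w^\circ$ with $D(v,w^\circ)=\{x^\circ,x^\circ+d\}$, where $d$ has at least three nonzero entries. Two of them have the same sign. After renaming goods and possibly exchanging the bundles, we may assume that $d_1=d_2=1$ and $d_3=\pm1$. In particular, $x^\circ_1=x^\circ_2=0$.

A switch is specified by distinct goods $j_1,j_2,j_3$, a rate $\lambda\in\{1,1+\tau\}$, and a threshold $c$. Its remaining goods $j_4,\dots,j_g$ are new dummy goods. It pays $\lambda p_{j_1}$ for its first good and the posted price for the others. With $\Lambda=(\lambda,1,\dots,1)$, its valuation is the copy
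\[
x\mapsto C\bigl(v(x)-\ip{w^\circ,x}\bigr)+cx_1+\bar p\ip{\Lambda,x}.
\]
Its demand set is $D(v,w^\circ+u)$, where $Cu=(\Lambda_h\pi_{j_h})_{h\le g}-c\chi_1$.

All intervals and thresholds below are bounded in terms of $\tau$. We can therefore fix $C$ so large that this demand set is contained in $\{x^\circ,x^\circ+d\}$ whenever each $\pi_j$ lies in its interval. We then fix $\bar p$ so large that all valuations are monotone. The expected bundle of a switch is $x^\circ+yd$ for an \emph{activity} $y\in[0,1]$, where
\begin{equation}\label{eq:switch}
y=1\ \text{ if }\ \lambda\pi_{j_1}+\pi_{j_2}+d_3\pi_{j_3}<c,\qquad y=0\ \text{ if }\ \lambda\pi_{j_1}+\pi_{j_2}+d_3\pi_{j_3}>c.
\end{equation}
At equality, any activity is allowed.

\subsection{Constructing Probes}
For each node, we introduce a \emph{node good} with interval $[0,1]$. Its target is specified later.

A \emph{chain} of length $h$ from a node good $a=a_0$ has new goods $a_1,\dots,a_h$. For $r=1,\dots,h$, it has three identical switches on $a_{r-1}$, $a_r$, and a dummy good, with rate $\lambda_r$ and threshold $0$. Let $Y_r\in[0,3]$ be their total activity. Good $a_r$ has interval $[-(2+\tau)^r,(2+\tau)^r]$. Its target is $3$ if $r<h$ and $2$ if $r=h$. The last good $a_h$ is also the first or second good of exactly one further switch, whose activity we denote by $y$.

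\begin{lemma}\label{lem:chain}
Suppose that \eqref{eq:guard} holds for all goods. Then, $\pi_{a_r}=-\lambda_r\pi_{a_{r-1}}$ for every $r$. Moreover, $Y_r=2-y$ if $h-r$ is even, and $Y_r=1+y$ otherwise.
\end{lemma}

\begin{proof}
We use downward induction on $r$. Let $Y\in[1,2]$ be the claimed value of $Y_r$. The choice of targets and the induction hypothesis give $e_{a_r}=Y_r-Y$.

If $e_{a_r}>0$, then $\pi_{a_r}=(2+\tau)^r>\lambda_r|\pi_{a_{r-1}}|$. By \eqref{eq:switch}, $Y_r=0$, a contradiction. Similarly, $e_{a_r}<0$ forces $Y_r=3$, again a contradiction. Hence, $Y_r=Y$. Since $0<Y_r<3$, the three switches are indifferent, which gives the price relation.
\end{proof}

Let $F(\pi)=\alpha\pi_a+\beta$, with $\alpha=\pm\Gamma$, be one of the functions of a node $o$. A \emph{probe} for $F$ consists of two chains from $a$ and one further switch. The chains have lengths $\ell$ and $\ell+1$, and end in goods $a'$ and $a''$. The further switch acts on $(a',a'',o)$, with rate $1$ and threshold $d_3\beta$.

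In one chain, we set $\lambda_1=\dots=\lambda_\ell=1+\tau$, and all other rates are $1$. By Lemma~\ref{lem:chain}, $\pi_{a'}+\pi_{a''}$ equals $\Gamma\pi_a$ if the shorter chain is taxed, and $-\Gamma\pi_a$ otherwise. We choose the taxed chain so that this sum is $-d_3\alpha\pi_a$.

\begin{lemma}\label{lem:probe}
Suppose that \eqref{eq:guard} holds for all goods. Then, the two chains together buy exactly three units of $a$. The probe buys $o$ if $\pi_o<F(\pi)$, does not buy it if $\pi_o>F(\pi)$, and may do either at equality.
\end{lemma}

\begin{proof}
The chains have lengths of opposite parity, so they buy $(1+y)+(2-y)=3$ units of $a$. For the further switch, \eqref{eq:switch} gives $y=1$ if $d_3(\pi_o-F(\pi))<0$, and $y=0$ if this quantity is positive. It buys $y$ units of $o$ when $d_3=1$, and $1-y$ units when $d_3=-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
\begin{proof}
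For each node $o$, introduce two probes for $F^1_o$ and two for $F^2_o$. Give $o$ the target $3r_o+3$, where $r_o$ is the number of probes whose chains start at $o$. Since $v$ and $\tau$ are fixed, this market can be built in polynomial time.

Take a clearing price vector and lotteries that clear the market. By Lemma~\ref{lem:probe}, $e_o=\nu_o-3$, where $\nu_o$ is the expected number of the four probes of $o$ that buy it. If $\pi_o<\min\{F^1_o(\pi),F^2_o(\pi)\}$, then $\nu_o=4$, and \eqref{eq:guard} gives $\pi_o=1$. If $\pi_o$ exceeds this minimum, then $\nu_o\le2$, and hence $\pi_o=0$. Thus, \eqref{eq:circuit} holds, and the prices solve the given instance.

It remains to find a deterministic allocation at the same prices. For each $o$, choose the decisions of its indifferent probes so that exactly $\lfloor\nu_o\rfloor$ of the four probes buy $o$. This preserves \eqref{eq:guard} for $e_o=\lfloor\nu_o\rfloor-3$. Set the chain activities by the formulas in Lemma~\ref{lem:chain}. They now lie in $\{1,2\}$, and they can be realized without randomizing because all chain switches are indifferent. Each chain good has $e_j=0$, and each probe still buys three units of the good at which its chains start. Therefore, \eqref{eq:guard} holds for every good with integral $e_j$, and the guards complete a competitive equilibrium.

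Membership in PPAD is part of Lemma~\ref{lem:exist}.
\end{proof}

\section{Lower Bounds for Ascending Procedures}\label{sec:ascending}
Algorithm~\ref{alg} moves prices in both directions. We show that this is necessary even for unit-demand bidders.

We use the single-seller model of \citet[Section~5]{OS2026}. Prices are nonnegative, bidders have monotone valuations on the integer vectors $\zeros\le x\le s$, transfers are charged per unit, and an equilibrium allocates the entire supply. A \emph{unit-demand} bidder values a bundle at its best unit.

\begin{definition}\label{def:ascending}
An \emph{ascending procedure} for a class of markets assigns to each market a continuous, componentwise nondecreasing path from $\zeros$ to an equilibrium price vector. The path consists of finitely many line segments, called \emph{rounds}. If $p$ lies on the path of one market, it must also lie on the path of every market with the same supplies and transfers whose demand sets agree with it at all prices between $\zeros$ and $p$.
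\end{definition}

The last condition says that the procedure learns about valuations only through demand at prices it has reached or passed. It may use unlimited computation and may stop at any equilibrium.

\begin{theorem}\label{thm:ascending}
For every rational $\tau>0$, the following bounds hold on markets of polynomial encoding length with linear transfers of slopes in $[1,1+\tau]$.
\begin{enumerate}
\item[(i)] Every ascending procedure for unit-demand markets needs $n^{\Omega(\log n)}$ rounds on some markets with $n$ bidders and $n-1$ units.
\item[(ii)] Every ascending procedure for markets with M$^\natural$-concave valuations needs $2^{\Omega(m)}$ rounds on some markets with $m$ goods and $O(m)$ bidders.
\end{enumerate}
\end{theorem}

\begin{remark}
For substitutes, the single-seller procedure of \citet[Section~5.2]{OS2026} satisfies Definition~\ref{def:ascending}. Its direction depends only on current demands and transfer slopes, and it follows that direction until one of them changes.

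Their trading-network procedure keeps a separate price for each bidder and good. The maxima over bidders trace a path that satisfies Definition~\ref{def:ascending}; it ends at an equilibrium by their Section~5.1. Each iteration contributes at most $nm$ segments to this path. Both bounds therefore apply to that procedure as well.
\end{remark}

\subsection{The Construction}
Take a transportation problem with $h$ rows and $m\ge2$ columns. Its row sums $\alpha_i$ and column sums $\beta_j$ are positive integers with equal totals. Its costs are $a_{ij}+tb_{ij}$, with rational $a_{ij},b_{ij}\in[0,A]$ for some $A\ge1$. A \emph{plan} is a nonnegative integer matrix with the prescribed sums.

Suppose that the optimal cost has $\Psi$ linear pieces on $[1,2]$. Choose a rational interior point of each piece, and call these points $t_1,\dots,t_\Psi$. Choose $0<\varepsilon<\min\{\frac15,\tau\}/A$ so small that, at each $t_k$, every plan within $10\varepsilon A^2\beta(M)$ of the optimal cost is optimal. The breakpoints have polynomial encoding length, so $\varepsilon$ can be chosen with polynomial encoding length too.

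The goods are the columns. Put
\[
K=4m,\qquad B=K\beta+2\cdot\ones-2m\chi_1,\qquad s=B+2\cdot\ones-\chi_1.
\]
The market has two kinds of unit-demand bidders.
\begin{itemize}
\item For each row $i$, there are $K\alpha_i$ \emph{regular bidders} of type $i$. They value good $j$ at $5/\varepsilon-a_{ij}$ and pay $(1+\varepsilon b_{ij})p_j$ for it.
\item For each good $j$, there are two untaxed \emph{sentinels}. They value only good $j$, at $\theta_j\in(0,3/\varepsilon]$.
\end{itemize}
There are $B(M)$ regular bidders and $s(M)+1$ bidders in total. Each supply $s_j$ exceeds two.

Write $c_{ij}(p)=a_{ij}+(1+\varepsilon b_{ij})p_j$. Let $E(p)$ be the set of pairs $(i,j)$ such that $j$ minimizes $c_{ij}(p)$. Let $\cC$ be the set of $p$ at which the regular bidders can be assigned to goods along $E(p)$ with load vector $B-\chi_1+\chi_j$ for some $j$. This set is closed. It forms a monotone curve in the following sense.

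\begin{lemma}\label{lem:curve}
Any two distinct points of $\cC$ are strictly ordered in all coordinates, in the same direction. For each $p\in\cC$, some plan is supported on $E(p)$.
\end{lemma}

\begin{proof}
Let $y=B-\chi_1+\chi_j$, and let $S$ be a nonempty proper subset of $M$. By the definition of $B$,
\begin{equation}\label{eq:chamber}
y(S)-K\beta(S)\in
\begin{cases}
(0,K)&\text{if }1\notin S,\\
(-K,0)&\text{if }1\in S.
\end{cases}
\end{equation}

Take $p,p'\in\cC$ with loads $y,y'$, and put $S=\{j:p'_j>p_j\}$. Let $W$ be the set of types whose minimum cost is strictly larger at $p'$ than at $p$. A bidder assigned to $S$ at $p'$ has its type in $W$. A bidder with type in $W$ is assigned to $S$ at $p$. Hence, $y'(S)\le K\alpha(W)\le y(S)$. By \eqref{eq:chamber}, this forces $S=\emptyset$ or $S=M$. Exchanging $p$ and $p'$ completes the first claim.

For any $S\subseteq M$, let $W_S$ be the set of types whose neighbors in $E(p)$ all lie in $S$. Then, $K\alpha(W_S)\le y(S)<K\beta(S)+K$, so $\alpha(W_S)\le\beta(S)$. This is Hall's condition for a plan supported on $E(p)$.
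\end{proof}

\begin{lemma}\label{lem:equilibria}
Every equilibrium price vector $r$ satisfies $|r_j-r_k|\le5A$ for all $j,k$, and $r_j\ge\theta_j$ for some $j$. If $r_1\ge1/\varepsilon$, then $r\in\cC$ and $r\le\theta$.
\end{lemma}

\begin{proof}
If $r_j>0$, the sentinels buy at most two units of $j$, so some regular bidder buys it. Comparing it with good $k$ gives
\[
r_j\le A+(1+\varepsilon A)r_k.
\]
This also holds when $r_j=0$. Some $k$ has $r_k\le\theta_k$, since otherwise at most $B(M)<s(M)$ units are sold. Thus, all prices are at most $3/\varepsilon+4A<4/\varepsilon$, and the displayed inequality gives $|r_j-r_k|\le5A$.

At such prices, each regular bidder obtains positive utility and buys something. Since bidders outnumber units, some sentinel buys nothing. Its good satisfies $r_j\ge\theta_j$.

If $r_1\ge1/\varepsilon>5A$, all prices are positive, and each bidder buys at most one unit. Exactly one bidder, a sentinel for some $j$, then buys nothing. Every good is bought by one of its sentinels, so $r\le\theta$. The load of the regular bidders is $s-2\cdot\ones+\chi_j=B-\chi_1+\chi_j$, and hence $r\in\cC$.
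\end{proof}

\subsection{Proof of Theorem~\ref{thm:ascending}}
A procedure that leaves $\cC$ overshoots every equilibrium for some values of the sentinels. This gives the following bound.

\begin{lemma}\label{lem:rounds}
On the market with $\theta=(3/\varepsilon)\ones$, every ascending procedure uses at least $\Psi/(4hm+1)$ rounds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equilibria}, the final price of good $1$ is at least $3/\varepsilon-5A>2/\varepsilon$. For each $t\in[1,2]$, the path therefore contains a point $p$ with $p_1=t/\varepsilon$. We claim that $p\in\cC$ and that its coordinates differ by at most $5A$.

Take $j$ with $p_j<3/\varepsilon$, and lower $\theta_j$ to $p_j+\delta$ for a small $\delta>0$. No demand set between $\zeros$ and $p$ changes. Thus, $p$ lies on the path of the modified market, and $p\le r$ for one of its equilibrium price vectors $r$. By Lemma~\ref{lem:equilibria}, $r\in\cC$ and $r_j\le p_j+\delta$. Letting $\delta\to0$ along a convergent subsequence gives
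\[
r^j\in\cC,\qquad p\le r^j,\qquad r^j_j=p_j,
\]
where the coordinates of $r^j$ differ by at most $5A$.

For $j=1$, this shows that all coordinates of $p$ are at most $2/\varepsilon+5A<3/\varepsilon$. Hence, $r^j$ exists for every $j$. Since $r^j_j=p_j\le r^k_j$, Lemma~\ref{lem:curve} gives $r^j\le r^k$ for all $j$ and $k$. All these vectors therefore coincide, and they equal $p$. This proves the claim.

By Lemma~\ref{lem:curve}, $E(p)$ supports a plan. Every such plan minimizes the total cost under $c(p)$. We have
\[
c_{ij}(p)=(a_{ij}+tb_{ij})+p_j+\varepsilon b_{ij}(p_j-p_1).
\]
The terms $p_j$ contribute equally to all plans, and the last term has absolute value at most $5\varepsilon A^2$. For $t=t_k$, the choice of $\varepsilon$ thus makes every plan supported on $E(p)$ optimal for the costs $a+t_kb$. No plan is optimal at interior points of two different pieces. The sets $E(p)$ at these $\Psi$ points of the path are therefore distinct.

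On a line segment, each pair $(i,j)$ belongs to $E(p)$ along a closed interval, since membership is defined by linear inequalities. These intervals have at most $2hm$ endpoints. One round thus meets at most $4hm+1$ distinct sets $E(p)$.
\end{proof}

We apply this lemma to two known parametric constructions.

\begin{fact}\label{fact:parametric}
\begin{enumerate}
\item[(a)] There are acyclic digraphs on $k$ vertices, with arc lengths affine in $t$ and coefficients of $O(\log^3k)$ bits, in which the distance from a source to a sink has $k^{\Omega(\log k)}$ linear pieces \citep{C1983,MS2001,GR2019}.
\item[(b)] There are networks with $O(k)$ nodes and arcs, integer capacities, and $O(k)$-bit data, whose maximum flow has value $2^k$ and whose successive units of minimum-cost flow cost $0,1,\dots,2^k-1$. Every node other than the sink has an outgoing arc \citep[Section~3.1]{DS2019}. This construction simplifies that of \citet{Z1973}.
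\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:ascending}]
An affine change of the parameter moves all breakpoints into $(1,2)$. A cell of a transportation problem can be forbidden on $[1,2]$ by giving it a large cost. Adding a constant to all $a_{ij}$, or to all $b_{ij}$, makes them nonnegative without changing the number of pieces. We apply these operations to the following instances.

For (i), take the digraph of Fact~\ref{fact:parametric}(a). Use a row for each vertex other than the sink and a column for each vertex other than the source, with all sums equal to one. A cell $(u,u')$ costs the length of the arc $(u,u')$, a cell $(u,u)$ costs zero, and all other cells are forbidden. By acyclicity, plans correspond to source--sink paths. Thus, $\Psi=k^{\Omega(\log k)}$, while the market has $n=O(k^2)$ bidders. Lemma~\ref{lem:rounds} gives the bound.

For (ii), take the network of Fact~\ref{fact:parametric}(b), and add an arc from the sink to the source with capacity $2^k$ and cost $-t$. The minimum cost of a circulation has more than $2^k$ pieces. Use a row for each arc, with sum equal to its capacity. Use a column for each node, with sum equal to the total capacity of its outgoing arcs. The row of an arc $(u,u')$ may use column $u'$ at the cost of the arc, or column $u$ at cost zero. Plans then correspond to integral circulations.

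Let $U$ be the largest capacity. For each column, add a row of sum $U$ that can use only this column, and increase the column sum by $U$. Now $\alpha_i<\beta_j$, and hence $K\alpha_i\le s_j$, for all $i$ and $j$.

Merge the regular bidders of type $i$ into one bidder, who values a bundle at the sum of its best $K\alpha_i$ units. This valuation is a convolution of unit-demand valuations and is M$^\natural$-concave \citep[Chapter~6]{M2003}. Since $K\alpha_i\le s_j$, its maximum utility is the sum of the maximum utilities of the bidders it replaces. Any equilibrium of the merged market therefore splits into an equilibrium of the original market. Lemma~\ref{lem:equilibria} remains valid, and so does Lemma~\ref{lem:rounds}, whose proof modifies only sentinels. The merged market has $O(k)$ goods and bidders, and it requires $2^k/O(k^2)$ rounds.
\end{proof}

\section{Concluding Remarks}
For valuations on sets of goods, pairwise demand is the exact boundary of efficient market clearing under heterogeneous frictions, unless every problem in PPAD is solvable in polynomial time. Inside this class, clearing prices support a competitive equilibrium whenever one exists. Outside it, one small tax with exemptions turns a linear program into a PPAD-complete problem. Ascending procedures need superpolynomially many rounds even for unit demand.

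Two questions remain open. The dichotomy concerns agents who buy at most one unit of each good. General multi-unit valuations also admit demand changes such as $2\chi_j-\chi_k$, which it does not classify. We also do not know whether $n^{O(\log n)}$ ascending rounds suffice for unit-demand bidders with linear transfers.

\appendix
\section{Omitted Proofs in Section~\ref{sec:model}}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:exist}}
\begin{proof}
Let $\Delta_i$ be the simplex of probability vectors on the bundles of agent $i$. Let $u_i(p)$ be the vector of their utilities at $p$. On $[-H,H]^J\times\prod_i\Delta_i$, consider the continuous map
\[
p_j\mapsto\operatorname{proj}_{[-H,H]}\Bigl(p_j+\sum_{i,x}\mu_i(x)x_j-b_j\Bigr),\qquad
\mu_i\mapsto\operatorname{proj}_{\Delta_i}\bigl(\mu_i+u_i(p)\bigr),
\]
where projections are Euclidean. It has a fixed point by Brouwer's theorem. At a fixed point, $\mu_i$ maximizes expected utility over $\Delta_i$, so it is supported on $D_i(p)$. If $p_j=H$, the demand for $j$ is $0<b_j$, and the map would lower $p_j$. Similarly, $p_j\ne-H$. Expected demand therefore equals $b_j$ for every $j\in J$.

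For $J=M$ and $b=s$, this map has a circuit over addition, maximum, minimum, rational constants, and multiplication by rational constants, of size polynomial in the tables and transfers. Indeed, the projection of a vector $\xi$ onto a simplex has entries $\max\{\xi_x-\vartheta,0\}$, where
\[
\vartheta=\max_{r\ge1}\frac{(\text{sum of the $r$ largest entries of }\xi)-1}{r},
\]
and these sums are computed by a sorting network. Finding an exact fixed point of such a circuit on a rational polytope is in PPAD \citep{EY2010}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:law}}
We first decompose a change in demand into short vectors.

\begin{lemma}\label{lem:walk}
Let $v$ be pairwise, $D(v,w)=\{x\}$, and $D(v,w')=\{x'\}$. Then, $x'-x$ is a possibly empty sum of short vectors $d$, each satisfying $\ip{w'-w,d}<0$.
\end{lemma}

\begin{proof}
No three distinct $0$--$1$ vectors are collinear. The prices at which three bundles have equal utility thus lie in finitely many affine subspaces of codimension two. Translate the segment from $w$ to $w'$ by a small generic vector. This preserves its direction and the demands at its ends. The translated segment misses these subspaces and lies in no hyperplane on which two bundles tie.

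Along this segment, demand changes at finitely many points. At each of them, exactly two bundles are demanded: the preceding bundle $y$ and the following bundle $y'$. Their difference is short. The utility of $y'$ relative to $y$ strictly increases along the segment, so $\ip{w'-w,y'-y}<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
Increasing $\rho$ slightly does not change $\sgn_\rho(w'-w)$. We may therefore assume that $\rho$ is positive and differs from every $|w'_j-w_j|$. Small perturbations of $w$ and $w'$ now leave this sign vector unchanged. By \eqref{eq:perturb}, we may further assume that $x$ and $x'$ are uniquely demanded. Apply \eqref{eq:short} to each term in Lemma~\ref{lem:walk}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:market}}
The following lemma describes the equality case for one agent.

\begin{lemma}\label{lem:equality}
Let $v$ be a pairwise valuation on $G$. Let $\sigma=\sgn(w'-w)$ have support $S$, and put $Z=G\setminus S$. Let $F$ be the set of maximizers of $\sigma$ over $D(v,w')$. Then:
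\begin{enumerate}
\item[(a)] $F=F|_S\times F|_Z$, and $\{(\sigma_jy_j)_{j\in S}:y\in F\}$ is M-convex.
\item[(b)] If $x\in D(v,w)$ and $x'\in D(v,w')$ satisfy $\ip{\sigma,x'-x}=0$, then $x'\in F$ and $x|_Z\in F|_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of the face $\conv F$ are parallel to short vectors orthogonal to $\sigma$. Each such vector is supported in $Z$, or equals $\sigma_j\chi_j-\sigma_k\chi_k$ for some $j,k\in S$. A vertex maximizing a linear function thus maximizes its parts on $S$ and on $Z$ separately, since neither part has an improving edge. Hence, $\conv F$ has the same support function as $\conv(F|_S)\times\conv(F|_Z)$. Comparing vertices gives the product formula, and Fact~\ref{fact:M} completes (a).

For (b), Lemma~\ref{lem:law} shows that $x'\in F$ and that $x$ minimizes $\sigma$ over $D(v,w)$. Choose $u$ so that $\ip{u,\cdot}$ is injective on $\{0,1\}^G$ and is minimized at $x$. Take $\eta>0$ sufficiently small, and then $\eta'>0$ sufficiently small. Two applications of \eqref{eq:perturb} give
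\[
D(v,w+\eta\sigma+\eta'u)=\{x\},\qquad D(v,w'-\eta\sigma+\eta'u)=\{y\}\quad\text{for some }y\in F.
\]
The difference of these two price vectors still has sign vector $\sigma$. By Lemma~\ref{lem:walk}, $y-x$ is a sum of short vectors $d$, each with $\sigma_jd_j=-1$ for some $j\in S$. Each has $\ip{\sigma,d}\le0$, with equality only if it is supported in $S$. Since $\ip{\sigma,y-x}=0$, all of them are supported in $S$. Thus, $x|_Z=y|_Z\in F|_Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:market}]
Write $y=\sum_i\E x_i$ and $y'=\sum_i\E x'_i$ for random bundles $x_i\in D_i(p)$ and $x'_i\in D_i(p')$. Since transfers are strictly increasing, $\sgn(q_i(p')-q_i(p))=\sigma|_{M_i}$. Lemma~\ref{lem:law} gives $\ip{\sigma,x'_i-x_i}\le0$ for every realization, which proves the inequality.

If equality holds, then $\ip{\sigma,x'_i-x_i}=0$ almost surely for every $i$. Let $F_i$ be the set of maximizers of $\sigma$ over $D_i(p')$. By Lemma~\ref{lem:equality}, almost surely $x'_i\in F_i$ and
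\begin{equation}\label{eq:mix}
(f,\,x_i|_Z)\in D_i(p')\qquad\text{for every }f\in F_i|_S.
\end{equation}
Taking $f=x'_i|_S$, averaging, and summing over agents proves (a).

For (b), choose the $x_i$ to be deterministic. The integer vector $y'|_S$ lies in $\sum_i\conv(F_i|_S)$. After coordinate $j$ is multiplied by $\sigma_j$, all the sets $F_i|_S$ are M-convex. Fact~\ref{fact:M} gives $f_i\in F_i|_S$ with $\sum_if_i=y'|_S$. By \eqref{eq:mix}, the bundles $(f_i,x_i|_Z)$ are demanded at $p'$, and they sum to $y''$.
\end{proof}

\end{document}
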